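\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Mq}{M^q_{\loc}(p;\Omega)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Dive}{Div}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Criticality theory for the $\A$-Laplacian\\ without variational structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

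\begin{document}
\maketitle

\begin{abstract}
We develop criticality theory for the operator
$$Q'_V[u]\triangleq-\dive\A(x,\nabla u)+V|u|^{p-2}u,\qquad 1<p<\infty,$$
where $V$ is a local Morrey potential and $\A$ is any monotone field of Heinonen--Kilpel\"ainen--Martio type, not necessarily a gradient. We prove an Agmon--Allegretto--Piepenbrink type theorem. We show that criticality is equivalent to the uniqueness of the positive supersolution, to the existence of a global minimal positive solution, and to the absence of minimal Green functions. We also study the principal eigenvalue. Finally, we prove that the remaining classical principle, that a subcritical operator has a strictly positive continuous Hardy-weight, holds for all smooth elliptic fields if and only if $p=2$. For $p>2$ it fails for every such field that is not a gradient.
\end{abstract}

\section{Introduction}

Fix a domain $\Omega\subseteq\R^n$, $n\ge2$, and an exponent $1<p<\infty$. The potential theory of Heinonen, Kilpel\"ainen, and Martio \cite{HKM} applies to $\dive\A(x,\nabla u)$ whenever $\A$ is elliptic, $(p-1)$-homogeneous, and strictly monotone. Such a field need not be \emph{variational}, that is, of the form $\nabla_\xi F(x,\xi)$. A simple nonvariational example is $|\xi|^{p-2}(I+Z)\xi$, where $Z\neq0$ is a small skew-symmetric matrix. Our subject is the set of positive solutions of
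$$Q'_V[u]\triangleq-\dive\A(x,\nabla u)+V|u|^{p-2}u=0\qquad\text{in }\Omega$$
for this whole class of fields.

Linear criticality theory does not require symmetry; see the survey \cite{Pin}. The quasilinear theory, in contrast, has been built on the energy functional and Picone's identity. It is due to Pinchover and Tintarev \cite{PT} for the $p$-Laplacian, and to Pinchover and Regev \cite{PR} and Pinchover and Psaradakis \cite{PP} for the $(p,A)$-Laplacian. The work closest to ours is that of Hou, Pinchover, and Rasila \cite{HPR}, who treat variational fields with Morrey potentials. Their characterizations of criticality \cite[Sections 6 and 7]{HPR} also require a quantitative convexity of $F$ and, for $p<2$, local gradient bounds. The recent paper \cite{Hou} uses the theory under restrictions of the same kind. For principal eigenvalues of nonvariational operators in nondivergence form, see \cite{BNV,BD}.

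Our aim is to remove the variational structure, together with these additional hypotheses, and to find out how much of the theory remains true.

The main positive result (Theorems \ref{AAP}, \ref{crit}, and \ref{minimal}) holds for every $p$, every monotone field, and every Morrey potential. If there is a positive supersolution, then there is a positive solution. In this case the following are equivalent: there is no Hardy-weight; the positive supersolution is unique; there is a global minimal positive solution; there is no minimal positive Green function. In addition, every domain $\omega\Subset\Omega$ has a principal eigenvalue. It is unique if $V^-\in L^{n+n/p}(\omega)$, and it is unique and simple if $p\le2$ and $\A$ is strongly monotone (Theorem \ref{eigen}).

The theory does not extend in full. Under the hypotheses of \cite[Theorem 6.12]{HPR}, a subcritical operator has a strictly positive continuous Hardy-weight. We prove in Theorem \ref{hardy} that this remains true for all smooth elliptic fields exactly when $p=2$. For $p>2$, both this property and the simplicity of the principal eigenvalue fail for \emph{every} smooth elliptic nonvariational field. For $p<2$ the obstruction comes from infinity, and we construct one counterexample for each $p$ and $n$. We do not classify the fields for which this happens. Nor do we discuss notions that presuppose an energy functional, such as null-sequences.

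In place of Picone's identity we compare $u$ with all multiples $tv$ and integrate in $t$. Integration over the multiplier was used by Hara \cite[Lemmas 3 and 6]{Hara} for equations with measure data, and our proof of $(2)\Rightarrow(3)$ in Theorem \ref{crit} follows that idea. A related use of homogeneity appears in \cite{DKM}. The threshold $p=2$ is familiar from uniqueness questions for pseudomonotone problems \cite{CMP}.

Sections \ref{setting} and \ref{tools} contain the setting and the local tools. Section \ref{sec-eigen} treats the principal eigenvalue, Section \ref{sec-crit} criticality, and Section \ref{sec-min} minimal growth. Section \ref{sec-hardy} is devoted to strictly positive Hardy-weights.

\section{Monotone fields and Morrey potentials}\label{setting}

This section fixes the hypotheses and the terminology.

\subsection{The field $\A$}

\begin{assumption}\label{ass}
Throughout, $\A:\Omega\times\R^n\to\R^n$ is a Carath\'eodory map with the following properties for a.e.\ $x$.
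\begin{itemize}
\item \textbf{Ellipticity:} for each $\omega\Subset\Omega$ there are $\alpha_\omega,\beta_\omega>0$ such that $\A(x,\xi)\cdot\xi\ge\alpha_\omega|\xi|^p$ and $|\A(x,\xi)|\le\beta_\omega|\xi|^{p-1}$ for $x\in\omega$.
\item \textbf{Homogeneity:} $\A(x,t\xi)=|t|^{p-2}t\,\A(x,\xi)$ for $t\ne0$.
\item \textbf{Monotonicity:} $\D(\xi,\eta)\triangleq(\A(x,\xi)-\A(x,\eta))\cdot(\xi-\eta)>0$ for $\xi\ne\eta$.
\end{itemize}
\end{assumption}

\begin{definition}
The field is \emph{strongly monotone} if $\D(\xi,\eta)\ge c_\omega(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$, with $c_\omega>0$, in each $\omega\Subset\Omega$. It is \emph{smooth elliptic} if it is $C^\infty$ in $\Omega\times(\R^n\setminus\{0\})$ and $D_\xi\A(x,\xi)w\cdot w>0$ there for all $w\neq0$.
\end{definition}

Smooth elliptic fields are strongly monotone. For $p=2$ they are also Lipschitz in $\xi$, locally uniformly in $x$.

\subsection{Potentials and weak solutions}

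We always assume that $V\in\Mq$. This means that $V\in L^1_{\loc}(\Omega)$ and that, for small $r$ and locally uniformly in the center,
$$\int_{B_r}|V|\dx\le\begin{cases}Cr^{n-n/q}&\text{if }p<n\quad(q>n/p),\\ C|\log r|^{-q(n-1)/n}&\text{if }p=n\quad(q>n).\end{cases}$$
There is no further condition if $p>n$. By the Morrey--Adams theorem \cite[Theorem 2.4]{PP}, for $\omega\Subset\Omega$ and $\eps>0$,
\begin{equation}\label{MA}
\int_\omega|V||\varphi|^p\dx\le\eps\|\nabla\varphi\|_p^p+C_\eps\|\varphi\|_p^p\qquad\forall\varphi\in W_0^{1,p}(\omega).
\end{equation}
In particular, $W^{1,p}_0(\omega)$ embeds compactly in $L^p(\omega,|V|\dx)$.

Solutions, supersolutions, and subsolutions of $Q'_V$ are functions in $W^{1,p}_{\loc}$ that satisfy $Q'_V[u]=0$, $\ge0$, and $\le0$, respectively, in the sense of distributions. By \eqref{MA}, compactly supported $W^{1,p}$ test functions are admissible.

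\begin{definition}
The operator $Q'_V$ is \emph{nonnegative} in $\Omega$ if it has a positive supersolution there. A \emph{Hardy-weight} is a function $0\le W\in\Mq\setminus\{0\}$ such that $Q'_{V-W}$ is nonnegative. A nonnegative operator is \emph{subcritical} if it has a Hardy-weight, and \emph{critical} otherwise.
\end{definition}

For variational fields these notions agree with those defined through the energy, by \cite[Theorem 5.3]{HPR}.

\section{Properties of weak solutions}\label{tools}

We collect here the local tools. None of them involves a Lagrangian.

\subsection{Harnack inequalities and convergence}

The following facts depend only on the ellipticity bounds. See \cite[Theorems 3.13, 3.14, and 4.11]{MZ} for $p\le n$, \cite[Theorem 7.4.1]{PS} for $p>n$, and the summary in \cite[Section 3]{HPR}.

\begin{theorem}\label{harnack}
Let $\omega'\Subset\omega\Subset\Omega$ be domains.
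\begin{enumerate}
\item[$(1)$] For some $s>0$, nonnegative supersolutions in $\omega$ satisfy $\|v\|_{L^s(\omega')}\le C\inf_{\omega'}v$. Nonnegative solutions satisfy $\sup_{\omega'}v\le C\inf_{\omega'}v$. The constant depends on $\A$ and $V$ only through $\alpha_\omega$, $\beta_\omega$, and a bound for the Morrey norm.
\item[$(2)$] Solutions are continuous. A uniformly bounded family of solutions of equations $-\dive\A(x,\nabla u)=f$ in $\omega$, with $|f|\le U$ for a fixed $U\in\Mq$, is equicontinuous in $\omega'$.
\end{enumerate}
\end{theorem}

The inhomogeneous equation in (2) reduces to a homogeneous one on adding a large constant to $u$.

\begin{lemma}\label{closure}
Let $u_k\in W^{1,p}_{\loc}(\omega)\cap C(\omega)$ converge locally uniformly to $u$, and suppose that $-\dive\A(x,\nabla u_k)\le U\in L^1_{\loc}(\omega)$. Then $u\in W^{1,p}_{\loc}(\omega)$ and $\A(x,\nabla u_k)\rightharpoonup\A(x,\nabla u)$ in $L^{p'}_{\loc}(\omega)$.
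\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be a cutoff function. Testing with $\zeta^p(u_k+C)$ bounds $u_k$ in $W^{1,p}_{\loc}$. Testing with $\zeta(u_k-u+\sup_{\supp\zeta}|u_k-u|)$ then gives $\int\zeta\D(\nabla u_k,\nabla u)\dx\to0$. This implies the weak convergence \cite[Lemma 3.73]{HKM}.
\end{proof}

Theorem \ref{harnack} and Lemma \ref{closure} give the \emph{Harnack convergence principle}. Let $V_k\to V$ a.e., with $|V_k|\le U\in\Mq$, and let $u_k$ be positive solutions of $Q'_{V_k}$ on an exhaustion of $\Omega$, normalized at a fixed point. Then a subsequence converges locally uniformly to a positive solution of $Q'_V$.

\subsection{Minima and the super/sub-solution technique}

\begin{lemma}\label{paste}
Let $v$ be a supersolution of $Q'_V$ in $\Omega$. Let $u\in W^{1,p}_{\loc}(\Omega)$ satisfy $Q'_V[u]\ge f$ in an open set $O$, where $0\le f\in L^1_{\loc}(\Omega)$. Assume that $O=\Omega$, or that $O\Subset\Omega$ and $v-u$ is the zero extension of a function in $W_0^{1,p}(O)$. For $0\le\varphi\in C_c^\infty(\Omega)$ put
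$$I_\eps\triangleq\frac1\eps\int_{\{0<v-u<\eps\}}\varphi\,\D(\nabla u,\nabla v)\dx.$$
Then
$$\langle Q'_V[\min\{u,v\}],\varphi\rangle\ge\int_{\{u<v\}}f\varphi\dx+\limsup_{\eps\to0}I_\eps .$$
Moreover, $\sup_\eps I_\eps$ is bounded in terms of $\A$, $V$, $\varphi$, and local $W^{1,p}$ norms of $u$ and $v$.
\end{lemma}

\begin{proof}
Let $H=\min\{(v-u)^+/\eps,1\}$. Test the inequality for $u$ with $\varphi H$, test the one for $v$ with $\varphi(1-H)$, and add:
\begin{multline*}
I_\eps+\int f\varphi H\dx\le\int\big(H\A(x,\nabla u)+(1-H)\A(x,\nabla v)\big)\cdot\nabla\varphi\dx\\
+\int V\big(H|u|^{p-2}u+(1-H)|v|^{p-2}v\big)\varphi\dx.
\end{multline*}
Both claims follow, since $0\le H\le1$ and $H\to\mathbf 1_{\{u<v\}}$.
\end{proof}

In particular, the minimum of two supersolutions is a supersolution. Since $Q'_V$ is odd, the maximum of two subsolutions is a subsolution.

\begin{lemma}\label{subsuper}
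Let $\omega\Subset\Omega$, and let $0\le\underline u\le g\le\overline u$ belong to $W^{1,p}_{\loc}(\Omega)$. Let $f$ be a Carath\'eodory function with $|f(x,s)|\le U\overline u^{\,p-1}$ for $\underline u\le s\le\overline u$, where $U\in\Mq$. If $\underline u$ is a subsolution and $\overline u$ is a supersolution of
$$-\dive\A(x,\nabla u)+f(x,u)=0\qquad\text{in }\omega,$$
then this equation has a solution $u\in g+W_0^{1,p}(\omega)$ with $\underline u\le u\le\overline u$.
\end{lemma}

\begin{proof}
Replace $f(x,u)$ by $f(x,\max\{\underline u,\min\{u,\overline u\}\})$. By \eqref{MA} and dominated convergence, this term has bounded range in $W^{-1,p'}(\omega)$ and turns weak convergence in $g+W^{1,p}_0(\omega)$ into strong convergence. The truncated operator is therefore bounded, coercive, and pseudomonotone. Such operators are surjective \cite[Chapter 2]{Lions}, so the truncated equation has a solution $u$. Testing with $(u-\overline u)^+$ gives $\int_{\{u>\overline u\}}\D(\nabla u,\nabla\overline u)\dx\le0$, whence $u\le\overline u$. Likewise $u\ge\underline u$.
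\end{proof}

\section{Generalized principal eigenvalue}\label{sec-eigen}

In this section $\omega\Subset\Omega$ is an arbitrary domain. No Rayleigh quotient is available, so we follow \cite{BNV} and set
$$\lambda_1=\lambda_1(\omega)\triangleq\sup\{\lambda:Q'_{V-\lambda}\text{ is nonnegative in }\omega\}.$$
A number $\lambda$ is an \emph{eigenvalue} if $Q'_{V-\lambda}$ has a nonzero solution in $W_0^{1,p}(\omega)$. It is \emph{principal} if this solution can be chosen nonnegative.

Let $v$ be a positive supersolution of $Q'_{V-\lambda}$ in $\omega$, with $\lambda\ge0$. Test with $|\varphi|^pv^{1-p}$ for $\varphi\in C_c^\infty(\omega)$, and use Young's inequality, \eqref{MA}, and density. This gives
\begin{equation}\label{logcacc}
\int_\omega\big(|\nabla\log v|^p+\lambda\big)|\varphi|^p\dx\le C\|\nabla\varphi\|_p^p\qquad\forall\varphi\in W_0^{1,p}(\omega),
\end{equation}
with $C$ independent of $v$ and $\lambda$. Hence $\lambda_1<\infty$.

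\subsection{A substitute for the Picone identity}

Strict monotonicity becomes quantitative after averaging along a ray.

\begin{lemma}\label{ray}
There are $c,N_0>0$ such that for a.e.\ $x\in\omega$, all $\xi,\eta\in\R^n$, and all $N\ge N_0$,
$$\min\Big\{\int_1^2\D(\xi,s\eta)\ds,\ N^3\int_{1-1/N}^1\D(\xi,s\eta)\ds\Big\}\ge c(|\xi|^p+|\eta|^p).$$
\end{lemma}

\begin{proof}
The function $f(s)=\D(\xi,s\eta)$ is nonnegative on $(0,\infty)$ and lies in $X=\operatorname{span}\{1,s,s^{p-1},s^p\}$. Its coefficients of $1$ and $s^p$ are $\A(x,\xi)\cdot\xi$ and $\A(x,\eta)\cdot\eta$. Thus $\|f\|\ge c(|\xi|^p+|\eta|^p)$ for any fixed norm on $X$, which proves the first bound.

If $0\le f\in X$ and $f(1)=f'(1)=f''(1)=0$, then nonnegativity forces $f'''(1)=0$. Since $X$ is the solution space of an Euler equation of order at most four, $f=0$. By compactness, $|f(1)|+|f'(1)|+|f''(1)|\ge c\|f\|$ for all nonnegative $f\in X$. Taylor's formula and the equivalence of norms on quadratic polynomials now give $\int_{1-1/N}^1f\ds\ge(cN^{-3}-CN^{-4})\|f\|$.
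\end{proof}

\begin{proposition}\label{key}
Let $\eps\ge0$, let $v$ be a positive supersolution of $Q'_{V-\eps}$ in $\omega$, and let $0\le u\in W_0^{1,p}(\omega)$ be a subsolution of $Q'_V$.
\begin{enumerate}
\item[$(1)$] If $\eps>0$ and $V^-\in L^{n+n/p}(\omega)$, then $u=0$.
\item[$(2)$] If $p\le2$ and $\A$ is strongly monotone, then $u$ is a constant multiple of $v$. In particular, $u=0$ if $\eps>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\rho=u/v$, $\eta=\nabla v/v$, and $\xi=\nabla u/u$, with $\xi=0$ on $\{u=0\}$. For $t>0$ let $\varphi_t=(u-tv)^+$. Choose $0\le u_k\in C_c^\infty(\omega)$ converging to $u$ in $W^{1,p}$ and, with their gradients, a.e. We have $|t\nabla v|\le u_k|\eta|$ on $\{u_k>tv\}$, and $u_k\eta\to u\eta$ in $L^p$ by \eqref{logcacc}. So we may test the inequalities for $u$ and $tv$ with $(u_k-tv)^+$ and pass to the limit. We find that $\varphi_t\in W_0^{1,p}(\omega)$ and
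\begin{equation}\label{level}
\int_{\{\rho>t\}}\D(\nabla u,t\nabla v)\dx+\eps\int(tv)^{p-1}\varphi_t\dx\le\int V^-\big(u^{p-1}-(tv)^{p-1}\big)\varphi_t\dx.
\end{equation}

We first show that $\rho$ has moments of all orders. Average \eqref{level} over $T<t<2T$, and use Lemma \ref{ray} and the bound $u\le2\varphi_{T/2}$ on $\{\rho>T\}$. As $T\to\infty$,
$$\|\nabla\varphi_{2T}\|_p^p\le C\int_{\{\rho>T\}}(1+V^-)u^p\dx\le C\int(1+V^-)\varphi_{T/2}^p\dx\le o(1)\|\nabla\varphi_{T/2}\|_p^p.$$
The last step uses \eqref{MA}, Sobolev's inequality, and $|\{\rho>T/2\}|\to0$. By iteration, all these quantities decay faster than any power of $T$. Hence $f_N\triangleq u\rho^{N/p}$ satisfies $\int(1+V^-)f_N^p\dx<\infty$ for all $N>0$.

Now multiply \eqref{level} by $N^3t^{N-1}$, integrate over $t>0$, and substitute $t=s\rho(x)$. Since $\int_0^1s^{N-1}(1-s^{p-1})(1-s)\ds\le CN^{-3}$, we get, for large $N$,
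\begin{equation}\label{moment}
\int f_N^p\Big(N^3\int_{1-1/N}^1\D(\xi,s\eta)\ds+\eps N\Big)\dx\le C\int V^-f_N^p\dx,
\end{equation}
with $C$ independent of $N$. By Lemma \ref{ray}, $f_N(|\xi|+|\eta|)\in L^p$. Approximation by $u\min\{\rho,k\}^{N/p}$ then shows that $f_N\in W_0^{1,p}(\omega)$, with
$$\nabla f_N=f_N\big(\xi+\tfrac Np(\xi-\eta)\big).$$

(1) By \eqref{moment} and Lemma \ref{ray},
$$Y_N\triangleq N^{-p}\|\nabla f_N\|_p^p+N\|f_N\|_p^p\le C_\eps\int V^-f_N^p\dx.$$
Let $r=n+n/p$ and $U=(V^--k)^+$. The H\"older, Gagliardo--Nirenberg, and Young inequalities give
$$\int Uf_N^p\dx\le C\|U\|_r\big(\|\nabla f_N\|_p^p\big)^{\frac1{p+1}}\big(\|f_N\|_p^p\big)^{\frac p{p+1}}\le C\|U\|_rY_N.$$
Thus $Y_N\le C_\eps(C\|U\|_r+k/N)Y_N$. Taking first $k$ and then $N$ large, we get $u=0$.

(2) Assume that $u\ne0$. Strong monotonicity and $p\le2$ yield
$$N^3\int_{1-1/N}^1\D(\xi,s\eta)\ds\ge c(|\xi|+|\eta|)^{p-2}\int_0^1|N(\xi-\eta)+s\eta|^2\ds\ge c\big(N|\xi-\eta|+|\xi|+|\eta|\big)^p.$$
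So \eqref{moment} and \eqref{MA} give $\|\nabla f_N\|_p\le C\|f_N\|_p$, uniformly in $N$. Along a subsequence, $f_N/\|f_N\|_p$ converges in $L^p$ to some $f\in W_0^{1,p}(\omega)$ with $\|f\|_p=1$.

Let $M=\operatorname{ess\,sup}\rho$. For $t<t'<M$ we have $\int_{\{\rho\le t\}}f_N^p\dx\le C(t')(t/t')^N\|f_N\|_p^p$. Hence $f=0$ on $\{\rho<M\}$. It follows that $M<\infty$, $|\{\rho=M\}|>0$, and $f=cv\mathbf 1_{\{\rho=M\}}$ with $c>0$. This indicator function therefore belongs to $W^{1,p}_{\loc}(\omega)$, so it is constant.
\end{proof}

\subsection{Existence, uniqueness, and simplicity}

We say that the \emph{weak maximum principle} holds if every supersolution $w$ of $Q'_V$ in $\omega$ with $w^-\in W_0^{1,p}(\omega)$ is nonnegative.

\begin{theorem}\label{eigen}
Let $\A$ satisfy Assumption \ref{ass}, and let $V\in\Mq$.
\begin{enumerate}
\item[$(1)$] The operator $Q'_V$ has a principal eigenvalue in $\omega$.
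\item[$(2)$] If $V^-\in L^{n+n/p}(\omega)$, then $\lambda_1$ is the least eigenvalue and the only principal one, and the weak maximum principle holds if and only if $\lambda_1>0$.
\item[$(3)$] If $p\le2$ and $\A$ is strongly monotone, then the conclusions of $(2)$ hold for every $V$, and $\lambda_1$ is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix a real $\Lambda\ge\lambda_1+1$. By \eqref{MA}, the operator
$$\mathcal Tu=-\dive\A(x,\nabla u)+\big(V-\Lambda+\|u^+\|_p^p\big)(u^+)^{p-1}$$
is bounded, coercive, and pseudomonotone on $W^{1,p}_0(\omega)$. Solve $\mathcal Tu_k=1/k$. Testing with $u_k^-$ shows that $u_k\ge0$, so $u_k>0$ by Theorem \ref{harnack}. The definition of $\lambda_1$ gives $\Lambda-\|u_k\|_p^p\le\lambda_1$, hence $\|u_k\|_p\ge1$. By coercivity, $\{u_k\}$ has a weak limit point $u\ge0$, and $\|u\|_p\ge1$. By pseudomonotonicity, $\mathcal Tu=0$.

(2) and (3). If $u$ is an eigenfunction with eigenvalue $\lambda$, then $u^+$ and $u^-$ are subsolutions of $Q'_{V-\lambda}$. Proposition \ref{key} gives $\lambda\ge\lambda_1$. If $u\ge0$, then $u>0$, so also $\lambda\le\lambda_1$. If $\lambda_1>0$, the maximum principle follows by applying the proposition to $w^-$. If $\lambda_1\le0$, a negative principal eigenfunction violates it. Finally, simplicity follows from Proposition \ref{key}(2), applied to $u^\pm$ and a positive eigenfunction $v$.
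\end{proof}

\section{Criticality theory}\label{sec-crit}

In this section and the next, we assume only Assumption \ref{ass} and $V\in\Mq$.

\subsection{Agmon--Allegretto--Piepenbrink type theorem}

\begin{theorem}\label{AAP}
If $Q'_V$ has a positive supersolution in $\Omega$, then it has a positive solution in $\Omega$.
\end{theorem}

\begin{proof}
Let $v$ be the supersolution and let $\{\omega_k\}$ be an exhaustion of $\Omega$. Lemma \ref{subsuper} gives solutions $u_k\in v+W_0^{1,p}(\omega_k)$ with $0\le u_k\le v$. Extended by $v$, they are supersolutions in $\Omega$ by Lemma \ref{paste}, and hence positive. Normalize them and apply the Harnack convergence principle.
\end{proof}

\subsection{Characterizations of criticality}

\begin{theorem}\label{crit}
Let $Q'_V$ be nonnegative in $\Omega$. The following are equivalent:
\begin{enumerate}
\item[$(1)$] $Q'_V$ is critical in $\Omega$;
\item[$(2)$] every positive supersolution in $\Omega$ is a solution;
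\item[$(3)$] the positive supersolution in $\Omega$ is unique up to a multiplicative constant.
\end{enumerate}
\end{theorem}

The solution in (3) is called the \emph{ground state}.

\begin{proof}
$(1)\Rightarrow(2)$ Suppose that a positive supersolution $v$ is not a solution in some ball $B\Subset\Omega$. By Lemma \ref{subsuper}, there is $w\in v+W_0^{1,p}(B)$ with $0\le w\le v$ and
$$Q'_V[w]=Ww^{p-1}\quad\text{in }B,\qquad W\triangleq\min\{v-w,1\}.$$
Extend $w$ by $v$ and $W$ by zero. By Lemma \ref{paste}, $w$ is a supersolution of $Q'_{V-W}$ in $\Omega$, and it is positive by Theorem \ref{harnack}. If $W=0$, then $v=w$ is a solution in $B$, which we excluded. So $W$ is a Hardy-weight.

$(2)\Rightarrow(3)$ Let $u$ and $v$ be positive supersolutions, and fix $0\le\varphi\in C_c^\infty(\Omega)$. For every $t>0$, the supersolution $\min\{tu,v\}$ is a solution. By Lemma \ref{paste},
$$I_\eps(t)=\frac1\eps\int_{\{0<v-tu<\eps\}}\varphi\,\D(t\nabla u,\nabla v)\dx\longrightarrow0\qquad\text{as }\eps\to0,$$
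boundedly for $1/k<t<k$. Integrate over this interval. For fixed $x$, the relevant values of $t$ fill an interval of length $\eps/u(x)$ ending at $v(x)/u(x)$. Tonelli's theorem and Fatou's lemma give
$$\int_{\{1/k<v/u<k\}}\frac\varphi u\,\D\Big(\frac vu\nabla u,\nabla v\Big)\dx=0.$$
Since $k$ and $\varphi$ are arbitrary, $\nabla\log u=\nabla\log v$ a.e.

$(3)\Rightarrow(1)$ If $W$ is a Hardy-weight, Theorem \ref{AAP} provides positive solutions of $Q'_V$ and of $Q'_{V-W}$. They are nonproportional supersolutions of $Q'_V$.
\end{proof}

\section{Positive solutions of minimal growth}\label{sec-min}

We now express criticality through the behavior of solutions at infinity.

\subsection{Existence}

\begin{definition}
Let $K_0=\emptyset$ or $K_0=\{x_0\}\subset\Omega$. A positive solution $u$ in $\Omega\setminus K_0$ belongs to $\mathcal M_{\Omega;K_0}$ if the following holds. Whenever $K\subset\Omega$ is a nonempty compact set with $K_0\subset\mathring K$, and $v\in C(\Omega\setminus\mathring K)$ is a positive supersolution in $\Omega\setminus K$ with $u\le v$ on $\partial K$, we have $u\le v$ in $\Omega\setminus K$.

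The elements of $\mathcal M_{\Omega;\emptyset}$ are the \emph{global minimal positive solutions}. An element of $\mathcal M_{\Omega;\{x_0\}}$ that does not extend to a solution in $\Omega$ is a \emph{minimal positive Green function} with pole $x_0$.
\end{definition}

The definition in \cite{HPR} tests fewer pairs $(K,v)$. The results below hold for either definition, since we use minimality only with balls $K$ and with solutions $v$ of $Q'_{V-W}$, $W\ge0$.

\begin{theorem}\label{exist}
If $Q'_V$ is nonnegative in $\Omega$, then $\mathcal M_{\Omega;\{x_0\}}\ne\emptyset$ for every $x_0\in\Omega$.
\end{theorem}

\begin{proof}
Let $\phi$ be a positive solution and $\{\omega_k\}$ an exhaustion with $x_0\in\omega_1$. Take $\zeta\in C_c^\infty(\omega_1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $x_0$. For large $k$ put
$$O_k=\omega_k\setminus\overline{B_{1/k}(x_0)},\qquad V_k=V+(1+|V|)/k.$$
Lemma \ref{subsuper} gives a solution of $Q'_{V_k}$ in $\zeta\phi+W_0^{1,p}(O_k)$ lying between $0$ and $\phi$. It is nonzero, hence positive. After normalization, a subsequence $u_k$ of these solutions converges locally uniformly to a positive solution $u$ of $Q'_V$ in $\Omega\setminus\{x_0\}$.

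Let $K$ and $v$ be as in the definition, and let $\eps>0$. For large $k$ we have $u_k\le(1+\eps)v$ on $\partial K$. Suppose that the finite number $M=\sup_{\omega_k\setminus K}u_k/v$ exceeds $1+\eps$. Choose $t\in(1+\eps,M)$ with $1-(t/M)^{p-1}\le1/k$. The function $\psi=(u_k-tv)^+$ belongs to $W_0^{1,p}(\omega_k\setminus K)$. Testing with it and using monotonicity, we obtain
$$0\ge\int\Big(V\big(u_k^{p-1}-(tv)^{p-1}\big)+\frac{1+|V|}k\,u_k^{p-1}\Big)\psi\dx\ge\frac1k\int u_k^{p-1}\psi\dx>0.$$
This contradiction shows that $u_k\le(1+\eps)v$ in $\omega_k\setminus K$. Let $k\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Further characterizations of criticality}

\begin{theorem}\label{minimal}
Let $Q'_V$ be nonnegative in $\Omega$. The following are equivalent:
\begin{enumerate}
\item[$(1)$] $Q'_V$ is critical in $\Omega$;
\item[$(2)$] there is a global minimal positive solution;
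\item[$(3)$] no point of $\Omega$ is the pole of a minimal positive Green function.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ Let $\phi$ be the ground state, let $K$ and $v$ be as in the definition, and let $0<s<1$. Consider the function equal to $s\phi$ on $K$ and to $\min\{s\phi,v\}$ elsewhere. It coincides with $s\phi$ near $K$, so it is a supersolution in $\Omega$. By Theorem \ref{crit} it equals $s\phi$. Letting $s\to1$ gives $\phi\le v$.

$(2)\Rightarrow(1)$ Let $u\in\mathcal M_{\Omega;\emptyset}$, and let $v$ be a positive solution of $Q'_{V-W}$ with $W\ge0$. Shrinking a ball $K$ to a point $x$ gives $u/v\le u(x)/v(x)$ in $\Omega$. Since $x$ is arbitrary, $u/v$ is constant, and $W=0$.

$(1)\Rightarrow(3)$ Let $u\in\mathcal M_{\Omega;\{x_0\}}$ and $m=\liminf_{x\to x_0}u/\phi$. For $0<s<m$, the function $\min\{u,s\phi\}$ equals $s\phi$ near $x_0$. It is thus a supersolution in $\Omega$, and equals $s\phi$ everywhere. Hence $m<\infty$ and $u\ge m\phi$.

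Fix $\eps>0$. Near $x_0$, the function $w=u-m\phi(x_0)+2\eps$ is at least $\eps$. It solves $Q'_U[w]=0$ off $x_0$, where $|U|=|V|(u/w)^{p-1}\le C_\eps|V|$. The rescaled potentials $r^pU(x_0+r\,\cdot)$ tend to zero in the Morrey norm as $r\to0$; if $p=n$, one first decreases $q$ slightly. Harnack's inequality therefore holds for $w$ on all sufficiently small spheres about $x_0$, with a constant independent of $\eps$. Since $\liminf_{x\to x_0}w=2\eps$, we get $u\le(m+C\eps)\phi$ on a sequence of spheres shrinking to $x_0$. By minimality, this holds in $\Omega\setminus\{x_0\}$. Thus $u=m\phi$, and the singularity is removable.

$(3)\Rightarrow(1)$ Let $v$ be a positive solution of $Q'_{V-W}$ with $W\ge0$, and let $\{x_j\}$ be dense in $\Omega$. By Theorem \ref{exist} and (3), there are positive solutions $u_j$ in $\Omega$ that belong to $\mathcal M_{\Omega;\{x_j\}}$. Normalize them by $u_j(x_j)=v(x_j)$. Shrinking a ball to $x_j$ gives $u_j\le v$. The subsolutions $\max\{u_1,\dots,u_k\}$ are locally equicontinuous by Theorem \ref{harnack}, so they converge locally uniformly to $v$. By Lemma \ref{closure}, $v$ is a subsolution of $Q'_V$. Hence $W=0$.
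\end{proof}

\section{When is there a strictly positive Hardy-weight?}\label{sec-hardy}

The Hardy-weight found in Theorem \ref{crit} has compact support. The next theorem shows that a strictly positive one need not exist.

\begin{theorem}\label{hardy}
Let $n\ge2$.
\begin{enumerate}
\item[$(1)$] Let $p=2$, and let $\A$ be strongly monotone and Lipschitz in $\xi$, locally uniformly in $x$. Then every subcritical $Q'_V$ has a strictly positive continuous Hardy-weight.
\item[$(2)$] Let $p>2$, and let $\A$ be any smooth elliptic nonvariational field in any domain $\Omega$. There is $V\in C_c(\Omega)$ such that $Q'_V$ is subcritical but has no strictly positive continuous Hardy-weight. Moreover, in all sufficiently large domains $\omega\Subset\Omega$, the principal eigenvalue is $0$ and is not simple.
\item[$(3)$] Let $1<p<2$. In $\R^n$ minus a point, there are a smooth elliptic field $\A$ and a continuous potential $V$ such that $Q'_V$ is subcritical but has no strictly positive continuous Hardy-weight.
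\end{enumerate}
\end{theorem}

\begin{remark}
Smooth elliptic variational fields with $p>2$ satisfy the hypotheses of \cite[Theorems 4.19 and 6.12]{HPR}, which give simplicity and strictly positive continuous Hardy-weights. So for $p>2$, each of these two properties, required for all potentials, characterizes the variational fields among the smooth elliptic ones.
\end{remark}

For the counterexamples we use the notation
$$N[\theta]=N_\A[\theta]\triangleq\dive\A(x,\nabla\theta)+(p-1)\A(x,\nabla\theta)\cdot\nabla\theta,$$
so that $Q'_V[e^\theta]=(V-N[\theta])e^{(p-1)\theta}$. Where $\nabla\theta\ne0$, the linearization of $N$ at $\theta$ is
\begin{equation}\label{lin}
Lh=\dive(B\nabla h)+(p-1)\nabla\theta\cdot B\nabla h+B\nabla\theta\cdot\nabla h,\qquad B=D_\xi\A(x,\nabla\theta).
\end{equation}
In both examples $\theta$ has thin layers accumulating at a sphere. We construct a nonzero $h\ge0$ that vanishes inside the sphere and satisfies $N[\theta+h]\le N[\theta]$.

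\subsection{The case $p=2$}

\begin{proof}[Proof of Theorem \ref{hardy}(1)]
Let $v$ be a positive solution of $Q'_{V-W}$, where $W$ is a Hardy-weight. Apply Lemma \ref{subsuper} on an exhaustion, and pass to the limit by Theorem \ref{harnack} and Lemma \ref{closure}. This gives a continuous $w$ with $0\le w\le v$ and $Q'_V[w]=v-w$ in $\Omega$. Neither $0$ nor $v$ solves this equation. Hence $w>0$, and $z=v-w$ is not identically zero.

By the hypotheses, $\A(x,\nabla v)-\A(x,\nabla w)=a(x)\nabla z$ for a measurable, locally bounded, locally uniformly elliptic matrix $a$. Thus $-\dive(a\nabla z)+(V+1)z=Wv\ge0$, and $z>0$ by Theorem \ref{harnack}. The required Hardy-weight is $z/w$.
\end{proof}

\subsection{The case $p>2$}

Write $B=D_\xi\A(x,\xi)$. By Euler's identity,
$$d(x,\xi)\triangleq(B-B^T)\xi=p\A(x,\xi)-\nabla_\xi\big(\A(x,\xi)\cdot\xi\big).$$
So a nonvariational field has $d(x_0,\nu_0)\ne0$ for some $x_0$ and some unit vector $\nu_0$.

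Let $K\subset\Omega$ be a small closed ball whose boundary $\Sigma$ passes through $x_0$, with outer normal $\nu(x_0)=\nu_0$. Near $\Sigma$, let $y$ be the signed distance from $\Sigma$, positive outside $K$, multiplied by a smooth function $m>0$. The vector field $m^{p-2}d(x,\nu(x))$ is tangent to $\Sigma$ and is nonzero at $x_0$. Since $p\ne2$, we can choose $m$ so that its surface divergence is not identically zero. Sets such as $\{y\le y_*\}$ are understood to contain $K$.

\begin{lemma}\label{trap}
For some arbitrarily small $y_*>0$, there are $\theta,h\in C^1(\{y\le y_*\})$, both vanishing on $K$, with the following properties.
\begin{enumerate}
\item[$(1)$] For $0<y\le y_*$, we have $\theta\in C^2$ and $\nabla\theta\ne0$. Near $y=y_*$, $\theta$ depends only on $y$. Also, $N[\theta]\to0$ uniformly as $y\to0$.
\item[$(2)$] For $0<y\le y_*$, we have $h\in C^{1,1}_{\loc}$, $h>0$, and $N[\theta+h]\le N[\theta]$ a.e.
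\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Use coordinates $(y,\sigma)$, with $\sigma\in\Sigma$ constant along the integral curves of the transversal field $B(x,\nabla y)^T\nabla y$. Write $\mathrm dx=J\,\mathrm dy\,\mathrm d\sigma$. In the rest of this proof, $\nabla$ and $\dive$ act on $\sigma$, $\mathrm dh=(h_y,\nabla h)$, and $\Dive$ is the divergence in $(y,\sigma)$. Then \eqref{lin} becomes
\begin{equation}\label{lin2}
JLh=\Dive(\mathsf B\,\mathrm dh)+(p-1)\,\mathrm d\theta\cdot\mathsf B\,\mathrm dh+\mathsf B\,\mathrm d\theta\cdot\mathrm dh,\qquad\mathsf B=\mathsf B(\mathrm d\theta).
\end{equation}
Here $\mathsf B$ is $J$ times the transported tensor $B$. It is smooth, even, and $(p-2)$-homogeneous in its argument. By the choice of $\sigma$,
$$\mathsf B(\mathrm dy)\,\mathrm dh=(c\,h_y,\ S\nabla h+b\,h_y),$$
with $c,S,b$ smooth in $(y,\sigma)$, $c>0$, and $S$ positive definite. On $\Sigma$ we have $J=1/m$ and $b=m^{p-2}d(x,\nu)$, so $\dive b(0,\cdot)\not\equiv0$. Put
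$$P_yF=\dive(S(y,\cdot)\nabla F),\qquad TF=-b(0,\cdot)\cdot\nabla F.$$

\emph{Step 2: layers.} Since $p>2$, we can fix $\gamma<1<a<\gamma(p-1)$. For large $t$ let
$$\delta=t^{-a},\qquad G=t^{-\gamma},\qquad E=\exp(-t^{(1-\gamma)/2}),\qquad y=\int_t^\infty\delta.$$
Then $\partial_y=-\delta^{-1}\partial_t$, and each of $\delta$, $\delta'/\delta$, $G'/G$, $E'/E$ is $o(G)$.

The $i$th \emph{cell} consists of the \emph{channel} $2i\le t\le2i+1$ and the \emph{wall} $2i+1\le t\le2i+2$. We write $G_i,E_i,c_i,P_i$ for the values at $t=2i$. Let $\ell_i=1$ for even $i$ and $\ell_i=2$ for odd $i$. Define
$$k_0=\begin{cases}2\ell_i\sin^2\pi t&\text{in the $i$th channel},\\0&\text{in the walls},\end{cases}\qquad k=k_0+\delta^2,\qquad\varrho=\frac{p-1}{p-2}>1.$$
The integrals over the $i$th channel satisfy
\begin{equation}\label{ints}
\int k_0\dt=\ell_i,\qquad\int\frac{\delta^2}k\dt=O(\delta),\qquad\frac{(-1)^i}{\ell_i}\int k_0^\varrho\dt=(-1)^i\kappa_2-\kappa_1,
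\end{equation}
where $\kappa_1,\kappa_2$ are constants. We have $\kappa_1>0$ because $\varrho>1$.

Let $F$ be a small positive multiple of $\dive b(0,\cdot)$. The mean $\eps_0$ of $\kappa_1TF$ over $\Sigma$ is then positive. By the Lax--Milgram theorem and elliptic regularity, there is a smooth $\tilde F$ with
\begin{equation}\label{gain}
\kappa_1TF-P_0\tilde F=\eps_0,
\end{equation}
where $P_0$ is the operator at $y=0$.

\emph{Step 3: the normal flux.} Put
$$F_i=\frac{(-1)^iF+G_i\tilde F}{\ell_i},\qquad U_i=P_iF+\kappa_2G_iTF,\qquad\Phi_i=E_i\Big(c_i-\frac{(-1)^i}2U_i\Big).$$
In the $i$th cell let $g=E_i(k_0P_iF_i+G_ik_0^\varrho\,TF_i)$. By \eqref{ints} and \eqref{gain},
$$\int_{2i}^{2i+2}g\dt=E_i\big((-1)^iU_i-\eps_0G_i+o(G_i)\big).$$
On the other hand, $\Phi_{i+1}-\Phi_i=E_i((-1)^iU_i+o(G_i))$. Hence
\begin{equation}\label{slack}
\Gamma_i\triangleq\Phi_{i+1}-\Phi_i-\int_{2i}^{2i+2}g\dt=(\eps_0+o(1))G_iE_i.
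\end{equation}
Define $\Phi$ in the $i$th cell by $\Phi(2i,\cdot)=\Phi_i$ and $\Phi_t=g+\Gamma_i/2$. It is continuous across cells. The functions $\Phi$ and $\Phi_t$ are $O(E)$, as are all their $\sigma$-derivatives. Moreover, $\Phi/(cE_i)=1+O(\|F\|_{C^2})+o(1)$.

\emph{Step 4: definition of $\theta$ and $h$.} Fix a nonzero $s\in C_c^\infty(0,1)$ with mean zero and $|s|\le1$. The function
$$R(\mu)=\int_0^1(1+\mu s(t))^{2-p}\dt$$
is strictly convex and $R'(0)=0$, so $R'>0$ on $[1/4,3/4]$. Let $w=G\delta^{1+2/(p-2)}$ and $s_i(t)=s(t-2i-1)\,w(2i)/w(t)$.

For a function $\mu_i:\Sigma\to(1/4,3/4)$ to be chosen, we prescribe in the $i$th cell
\begin{equation}\label{defs}
\theta_y=-Gk^{1/(p-2)}(1+\mu_is_i),\qquad h_y=\frac{\delta\Phi}{c\,k\,(1+\mu_is_i)^{p-2}},
\end{equation}
together with $\theta\to0$ as $y\to0$ and
$$h|_{t=2i}=H_i\triangleq R(1/2)\sum_{j\ge i}E_j+E_iF_i.$$
In a wall, $\theta_t=w(t)+\mu_iw(2i)s(t-2i-1)$. Since $s$ has mean zero, $\theta$ is independent of $\sigma$ in a neighborhood of each channel.

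The function $h$ is continuous at $t=2i+2$ exactly when $\mu=\mu_i(\sigma)$ solves
$$\int_{2i}^{2i+2}\frac{\delta^2}k(1+\mu s_i)^{2-p}\frac{\Phi}{cE_i}\dt=R(1/2)+F_i-\frac{E_{i+1}}{E_i}F_{i+1}.$$
By \eqref{ints}, the left side equals $R(\mu)+O(\|F\|_{C^2})+o(1)$ in $C^1[1/4,3/4]$. Fix $F$ small enough. For large $i$ the equation then has a unique solution $\mu_i(\sigma)\in(1/4,3/4)$. By the implicit function theorem, $\mu_i$ is smooth, with derivatives bounded uniformly in $i$.

For $y>0$ we now have $\theta\in C^2$ and $h\in C^{1,1}_{\loc}$. Both functions tend to zero with their gradients as $y\to0$. Also $h_y>0$, so $h>0$.

\emph{Step 5: the linearized inequality.} In a channel, $\mathsf B(\mathrm d\theta)=G^{p-2}k\,\mathsf B(\mathrm dy)$. By \eqref{defs},
$$\mathsf B\,\mathrm dh=G^{p-2}\big(\delta\Phi,\ kS\nabla h+\delta\Phi\,b/c\big),\qquad\mathsf B\,\mathrm d\theta=-G^{p-1}k^\varrho(c,b).$$
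By \eqref{ints}, $h-H_i=O(\delta E)$ in $C^2(\Sigma)$. So \eqref{lin2} gives
$$G^{2-p}JLh=-\Phi_t+kP_yh-Gk^\varrho\,b\cdot\nabla h+o(GE)=-\Phi_t+g+o(GE).$$

In a wall, $\nabla\theta/\theta_y=O(\delta)$, $h_y=O(E/\delta)$, and $\nabla h=O(E)$. Therefore $\mathsf B(\mathrm d\theta)=|\theta_y|^{p-2}(\mathsf B(\mathrm dy)+O(\delta))$ and
$$\mathsf B\,\mathrm dh=G^{p-2}\big(\delta\Phi+O(\delta^2E),\ O(\delta E)\big).$$
All these $O$-bounds persist after one differentiation in $t$ or $\sigma$. The last two terms of \eqref{lin2} are $O(G^{p-1}\delta E)$. Since $g=0$ here, we again get $G^{2-p}JLh=-\Phi_t+g+o(GE)$.

In both cases, \eqref{slack} yields
\begin{equation}\label{Lneg}
JLh=-(\eps_0/2+o(1))\,G^{p-1}E.
\end{equation}

\emph{Step 6: conclusion.} For some $C$ we have $|\mathrm d\theta|\ge t^{-C}$, $|D^2\theta|\le t^C$, and $|\mathrm dh|+|D^2h|\le t^CE$. Taylor's formula gives $N[\theta+h]-N[\theta]=Lh+O(t^{C'}E^2)$. This is negative for large $t$ by \eqref{Lneg}, because $E$ decays faster than any power. Finally, $\varrho>1$ and $k'$ is bounded, so \eqref{defs} gives $N[\theta]=O(G^{p-1}/\delta)\to0$. Take $y_*=y(2i_0)$ with $i_0$ large.
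\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}(2)]
Let $O\Subset\Omega$ be a ball about $x_0$, and take $K$ and $y_*$ so small that $\{y\le2y_*\}\subset O$. Choose $y_1\in(0,y_*)$ and a nondegenerate compact interval $I$ such that
$$\max_{y\le y_1}h<s<\min_{y=y_*}h\qquad\forall s\in I.$$
Extend $v=e^\theta$ to $y_*\le y\le2y_*$ as a $C^2$ function of $y$ with $v'<0$ and $v(2y_*)=0$. Taking $v''(2y_*)$ large, we arrange that $\dive\A(x,\nabla v)>0$ near $y=2y_*$. Set $v=0$ in the rest of $\Omega$. On $\{y<2y_*\}$ put $\theta=\log v$ and $V_0=N[\theta]$. This function is continuous and vanishes on $K$.

On functions of $y\in[y_1,2y_*)$ we have $L\psi=a_1\psi''+a_2\psi'$, where $a_1>0$ and $a_2$ are continuous in $(y,\sigma)$. Near $2y_*$, differentiation of
$$N[\log(v+\eps)]=(v+\eps)^{1-p}\dive\A(x,\nabla v)$$
at $\eps=0$ shows that $L(1/v)<0$. Continue $\psi=1/v$ to $[y_1,2y_*)$ so that $\psi'>0$ and $\psi''/\psi'<-\max_\sigma(a_2/a_1)$. Then $L\psi<0$ throughout.

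For small $\eps>0$, the function $v_1=v(1+\eps\psi)$ satisfies $N[\log v_1]\le V_0$ on $y_1\le y<2y_*$, and equals $v+\eps$ near $2y_*$. Extend it outward as a positive $C^2$ function equal to $1$ outside a compact subset of $O$. Since $p>2$, $N[\log v_1]$ is continuous.

Using a cutoff function, choose $V\in C_c(O)$ that equals $V_0$ for $y\le y_*$, lies between $N[\log v_1]$ and $V_0$ for $y_*\le y<2y_*$, and equals $N[\log v_1]$ elsewhere. Then $v$ is a compactly supported subsolution of $Q'_V$ in $\Omega$; the jump of its gradient at $y=2y_*$ has the right sign. For $s\in I$ define
$$\overline u_s=\begin{cases}e^{h-s}v&\text{if }y\le y_1,\\ \min\{e^{h-s}v,\,v_1\}&\text{if }y_1\le y\le y_*,\\ v_1&\text{elsewhere}.\end{cases}$$
If $\eps$ was chosen small, the minimum equals its first entry near $y_1$ and its second entry near $y_*$, and $e^{-s}v\le\overline u_s$ in $\Omega$, with equality on $K$. By Lemmas \ref{paste} and \ref{trap}, $\overline u_s$ is a positive supersolution of $Q'_V$ in $\Omega$. There is no singular term on $\Sigma$, because the flux is continuous there.

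The condition $d(x,\cdot)\not\equiv0$ is open in $x$. So we can carry out this construction in two disjoint balls, obtaining $V,v,\overline u_s,K$ and $\hat V,\hat v,\hat{\overline u}_{\hat s},\hat K$. For the potential $V+\hat V$, the functions
$$e^{-s}v+e^{-\hat s}\hat v\ \le\ \overline u_s\,\hat{\overline u}_{\hat s}$$
are a subsolution and a supersolution, and they coincide on $K\cup\hat K$. These supersolutions are not all proportional, so the operator is subcritical by Theorem \ref{crit}.

Let $\omega\Subset\Omega$ be a domain containing both balls. For each pair $(s,\hat s)$, Lemma \ref{subsuper} gives a positive solution in $W_0^{1,p}(\omega)$ that equals $e^{-s}$ on $K$ and $e^{-\hat s}$ on $\hat K$. Thus $0$ is a principal eigenvalue, it is not simple, and $\lambda_1(\omega)=0$ by Theorem \ref{eigen}. A strictly positive continuous Hardy-weight $W$ would give $\lambda_1(\omega)\ge\inf_\omega W>0$.
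\end{proof}

\subsection{The case $p<2$}

By Proposition \ref{key}(2), a nonnegative operator with a smooth elliptic field now has no nonzero nonnegative subsolution of compact support. We therefore place the nonvariational part of $\A$ in small sets that converge to a boundary point.

\begin{proof}[Proof of Theorem \ref{hardy}(3)]
Let $\A_0(\xi)=|\xi|^{p-2}\xi$. Fix a point $z$ of the unit sphere $\Sigma$, and let $\Omega=\R^n\setminus\{z\}$. Write $x=r\sigma$ in polar coordinates. For $r>1$ close to $1$, introduce $t$, $y$, and $G$ by
$$r-1=y=e^{-\sqrt t},\qquad G=\exp(-t^{3/4}).$$
Then $G$ is smaller than every power of $y$, and $e^{-t}$ is smaller than every power of $G$. We write $y_j$ and $G_j$ for the values at $t=j$. All indices $j$ below are large. Choose points $\sigma_j$ with $|\sigma_j-z|=1/j$ on one great-circle arc starting at $z$.

\emph{Step 1: a supersolution outside small sets.} Let $f_j\ge0$ be a standard bump of mean one on $\Sigma$, supported in $|\sigma-\sigma_j|\le y_j$ and nonincreasing in $|\sigma-\sigma_j|$. Let $F_j$ be the solution of $\Delta_\Sigma F_j=f_j-1$ with mean zero. Its only critical points are $\pm\sigma_j$, and $\|F_j\|_{C^2}\le y_j^{-C}$ with $C=C(n)$.

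Fix smooth functions $k_0,\Phi,\chi$ of $t$ as follows.
\begin{itemize}
\item $k_0\ge0$ is $1$-periodic, equals $1$ within distance $1/8$ of $\mathbb Z$, and vanishes at distance at least $1/4$ from $\mathbb Z$.
\item $e^t\Phi$ is positive and $1$-periodic, and $\Phi'\ge ce^{-t}$ at distance at least $1/8$ from $\mathbb Z$.
\item $\chi$ is positive on $(-1/2,1/2)$, vanishes elsewhere, and equals $1$ on $[-1/4,1/4]$.
\end{itemize}
For a large constant $K$, put $k=1+y^{-K}k_0$. Define radial functions $\theta$ and $h_0$, vanishing for $r\le1$, by
$$\theta_r=-Gk^{-1/(2-p)},\qquad(p-1)\,ma\,\partial_rh_0=\Phi,$$
where $a=|\theta_r|^{p-2}=G^{p-2}k$ and $m=r^{n-1}e^{p\theta}$. Let
$$h=h_0+\sum_jh_j,\qquad h_j=e^{-j}G_j^{2-p}y_j^{K-2}\chi(t-j)F_j(\sigma).$$
For the field $\A_0$, formula \eqref{lin} reads
$$Lh=(p-1)m^{-1}(ma\,h_r)_r+ar^{-2}\Delta_\Sigma h.$$
In particular, $Lh_0=-2\sqrt t\,\Phi'/(my)$.

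Where $1/4\le|t-j|\le1/2$ we have $k=1$. If $K$ is large, then $Lh_j=o(e^{-j})$ and $\partial_rh_j=o(\partial_rh_0)$ there. It follows that $h_r>0$, and hence $h>0$, for $r>1$ close to $1$.

Where $|t-j|\le1/4$ and $|\sigma-\sigma_j|\ge y_j$, we have $Lh_j\le0$. If moreover $|t-j|\le1/8$, then $Lh_j\le-ce^{-j}y_j^{-2}$, which dominates $Lh_0$. Altogether, $Lh\le-e^{-t}$ for large $t$ outside the sets
$$C_j=\{|t-j|\le1/4,\ |\sigma-\sigma_j|\le y_j\}.$$
The Taylor remainder of $N_{\A_0}$ at $\theta$ is $O(G^{-C}e^{-2t})$. Hence, for some $r_0>1$, the quantity
$$\mathcal E_\A\triangleq N_\A[\theta+h]-N_\A[\theta]$$
satisfies $\mathcal E_{\A_0}<0$ on $\{1<r\le r_0\}\setminus\bigcup_jC_j$. We let $r_0$ correspond to a half-integer value of $t$, and keep only the indices $j$ beyond it.

\emph{Step 2: modification of the field.} The sets
$$O_j=\{|t-j|<1/2,\ |\sigma-\sigma_j|<2y_j\}$$
are disjoint and accumulate only at $z$. In each of them we modify $\A_0$ so that $\mathcal E_\A<0$. Note that $\mathcal E_\A$ is linear in $\A$. Let $\Gamma=O_j\cap\{\sigma=\sigma_j\}$. The vectors $\nabla\theta$ and $\nabla h$ are linearly independent in $O_j\setminus\Gamma$.

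Take a unit vector $e_0\perp\sigma_j$ and $0\le\zeta_1\in C_c^\infty(O_j)$ with $\zeta_1=1$ on $C_j$. Set
$$\A_1(x,\xi)=-\Lambda\tau\,\zeta_1(x)\sin(x\cdot e_0/\tau)\,|\xi|^{p-2}(\xi\cdot\sigma_j)\,e_0.$$
On $\Gamma$ we have
$$\mathcal E_{\A_1}=-\Lambda\zeta_1\big(|\theta_r+h_r|^{p-2}(\theta_r+h_r)-|\theta_r|^{p-2}\theta_r\big),$$
and the bracket is positive. Choose $\Lambda$ so large that $\mathcal E_{\A_0+\A_1}<0$ on $\Gamma$. Then choose $\tau$ so small that $\A_0+\A_1$ is smooth elliptic.

The set of points of $O_j$ where $\mathcal E_{\A_0+\A_1}\ge0$ is now a compact subset of $O_j\setminus\Gamma$. So there is $0\le\zeta_2\in C_c^\infty(O_j\setminus\Gamma)$ with $\mathcal E_{\A_0+\A_1}<(p-1)\zeta_2$ in $O_j$. In $O_j\setminus\Gamma$ choose smooth vector fields $e$ and $g$ such that
$$e\cdot\nabla\theta=1,\qquad e\cdot\nabla h=0,\qquad g\cdot\nabla h=-1.$$
For large $M$ let $\kappa=M^{-3/4}$ and
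$$H(x,\xi)=\tfrac1p\big((e\cdot\xi)^2+\kappa^2|\xi|^2\big)^{p/2},\qquad\A_2=\zeta_2\big(M\nabla_\xi H+(\nabla\theta\cdot\nabla_\xi H)\,g\big).$$
The Hessian $\mathsf H=D_\xi^2H$ is comparable to a scalar multiple of $e\otimes e+\kappa^2I$, with constants depending only on $p$. By the Cauchy--Schwarz inequality, on $\supp\zeta_2$,
$$|(g\cdot w)(\nabla\theta\cdot\mathsf Hw)|\le C\kappa^{-1}\,\mathsf Hw\cdot w\qquad\forall w\in\R^n.$$
Hence $D_\xi\A_2\,w\cdot w\ge0$ for large $M$.

For both $\xi=\nabla\theta$ and $\xi=\nabla(\theta+h)$ we have $e\cdot\xi=1$. In both cases, $\A_2(x,\xi(x))=\zeta_2(Me+g)+O(M\kappa^2)$ in $C^1$. Consequently,
$$\mathcal E_{\A_2}=-(p-1)\zeta_2+O(M^{-1/2}),$$
and $\mathcal E_{\A_2}$ vanishes off $\supp\zeta_2$. For large $M$, the field $\A=\A_0+\A_1+\A_2$ satisfies $\mathcal E_\A<0$ in $O_j$. Setting $\A=\A_0$ outside $\bigcup_jO_j$, we obtain a smooth elliptic field in $\Omega$.

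\emph{Step 3: subcriticality.} Extend $\theta$ smoothly and radially to $r\ge r_0$, with $\theta_r<0$, so that $u=e^\theta$ is a multiple of $r^{(p-n)/(p-1)}$ for large $r$. Let $V=N_\A[\theta]$. Outside $\bigcup_jO_j$, both $V$ and $u-1$ vanish to infinite order as $r\downarrow1$. So $V$ is continuous in $\Omega$, it vanishes for $r\le1$ and for large $r$, and $Q'_V[u]=0$.

Take $0<s<\min_{r=r_0}h$. The function equal to $ue^{\min\{h,s\}}$ for $r\le r_0$ and to $e^su$ for $r>r_0$ is a positive supersolution in $\Omega$. It is not proportional to $u$, so $Q'_V$ is subcritical by Theorem \ref{crit}.

\emph{Step 4: a minimum principle.} Suppose that $W>0$ is a continuous Hardy-weight, and let $v$ be a positive solution of $Q'_{V-W}$. For large $i$, let $B_i$ be the ball about $z$ of radius $R_i=1/(i+\frac12)$, and let $m_i=\min_{\partial B_i}v/u$. We claim that $v\ge m_iu$ outside $B_i$.

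Near infinity, $v$ is $p$-superharmonic, while $u$ is $p$-harmonic and tends to zero. By comparison, $\mu=\inf_{\Omega\setminus B_i}v/u$ is positive. Suppose that $\mu<m_i$. The set $\supp V\setminus B_i$ is compact in $\Omega$. So for $\lambda\in(\mu,m_i)$ close to $\mu$,
$$Wv^{p-1}+V\big((\lambda u)^{p-1}-v^{p-1}\big)>0\qquad\text{on }\{v<\lambda u\}\setminus B_i.$$
For small $\eps>0$, test the equations for $\lambda u$ and $v$ with $(\lambda u-v-\eps)^+\mathbf 1_{\Omega\setminus B_i}$, which is nonzero and has compact support. The result contradicts monotonicity, and the claim follows. Thus $m_i$ decreases to some $m_\infty\ge0$, and $v\ge m_\infty u$ in $\Omega$.

\emph{Step 5: the contradiction.} We write $O(i^{-\infty})$ for a quantity that is $O(i^{-N})$ for every $N$. In $2B_i$ we have $u=1+O(i^{-\infty})$. In $2B_i\setminus\bigcup_jO_j$ we also have $V=O(i^{-\infty})$. Let $x_i^*$ be the point where the arc carrying the $\sigma_j$ meets $\partial B_i$. Then
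\begin{equation}\label{dist}
\operatorname{dist}\Big(x,\bigcup_jO_j\Big)\ge c\big(i^{-2}+|x-x_i^*|\big)\qquad\forall x\in\partial B_i.
\end{equation}

In $B_i$ consider $w=(\min_{\partial B_i}v-v)^+$. It is bounded uniformly in $i$ and vanishes on $\partial B_i$. It satisfies $-\Delta_pw\le O(i^{-\infty})$ off the compact set $Z_i=\{z\}\cup\bigcup_{j>i}\overline{O_j}$. Since $p<n$, we have $\sum_{j>i}y_j^{n-p}=O(i^{-\infty})$. Hence there is a Lipschitz function $0\le\zeta\le1$ that vanishes near $Z_i$, equals $1$ within distance $c'i^{-2}$ of $\partial B_{i+1}$, and satisfies $\|\nabla\zeta\|_p=O(i^{-\infty})$.

Testing with $w\zeta^p$ and using Poincar\'e's inequality gives $\|w\zeta\|_{L^p(B_i)}=O(i^{-\infty})$. Now apply the local supremum estimate for subsolutions \cite{Serrin} in balls of radius comparable to $i^{-2}$ centered on $\partial B_{i+1}$. It shows that $w=O(i^{-\infty})$ on $\partial B_{i+1}$. Therefore $m_i-m_{i+1}=O(i^{-\infty})$, and so $m_i-m_\infty=O(i^{-\infty})$. In particular, $v-m_\infty=O(i^{-\infty})$ at some point $x_i\in\partial B_i$.

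For a suitable $\eps_i=O(i^{-\infty})$, the function $f=v-m_\infty+2\eps_i$ satisfies $f\ge\eps_i>0$ and $|V|v^{p-1}\le f^{p-1}$ in $2B_i\setminus\overline{\bigcup_jO_j}$. Hence $-\Delta_pf+f^{p-1}\ge0$ there. By \eqref{dist}, a Harnack chain of $O(\log i)$ balls along $\partial B_i$ joins $x_i$ to $(1-R_i)z$ within this set. Another $O(\log i)$ balls join $(1-R_i)z$ to the origin within the unit ball, where $f$ is positive and $p$-superharmonic. The weak Harnack inequality gives
$$0\le\inf_{|x|<1/2}(v-m_\infty)\le i^Cf(x_i)=O(i^{-\infty}).$$
Letting $i\to\infty$ and using Theorem \ref{harnack}, we find that $v$ is constant in the unit ball. This contradicts $-\Delta_pv=Wv^{p-1}>0$ there.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BNV} H.~Berestycki, L.~Nirenberg, and S.~R.~S.~Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, \emph{Comm. Pure Appl. Math.} 47 (1994), 47--92.
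\bibitem{BD} I.~Birindelli and F.~Demengel, Eigenvalue, maximum principle and regularity for fully non linear homogeneous operators, arXiv:math/0609612.
\bibitem{CMP} J.~Casado-D\'iaz, F.~Murat, and A.~Porretta, Uniqueness results for pseudomonotone problems with $p>2$, \emph{C. R. Acad. Sci. Paris, Ser. I} 344 (2007), 487--492.
\bibitem{DKM} C.~De Filippis, T.~Kuusi, and G.~Mingione, SOLA are unique, arXiv:2612.27173.
\bibitem{Hara} T.~Hara, Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data, arXiv:2612.27972.
\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, 2006.
\bibitem{Hou} Y.~Hou, Fuchsian-type singularity for the Finsler $p$-Laplacian with potential, arXiv:2606.24700.
\bibitem{HPR} Y.~Hou, Y.~Pinchover, and A.~Rasila, Positive solutions of the $\A$-Laplace equation with a potential, arXiv:2112.01755 (version of December 2024).
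\bibitem{Lions} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem{MZ} J.~Mal\'y and W.~P.~Ziemer, \emph{Fine Regularity of Solutions of Elliptic Partial Differential Equations}, Amer. Math. Soc., 1997.
\bibitem{Pin} Y.~Pinchover, Topics in the theory of positive solutions of second-order elliptic and parabolic partial differential equations, arXiv:math/0512430.
\bibitem{PP} Y.~Pinchover and G.~Psaradakis, On positive solutions of the $(p,A)$-Laplacian with a potential in Morrey space, \emph{Anal. PDE} 9 (2016), 1317--1358.
\bibitem{PR} Y.~Pinchover and N.~Regev, Criticality theory of half-linear equations with the $(p,A)$-Laplacian, arXiv:1409.3346.
\bibitem{PT} Y.~Pinchover and K.~Tintarev, Ground state alternative for $p$-Laplacian with potential term, \emph{Calc. Var. Partial Differential Equations} 28 (2007), 179--201.
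\bibitem{PS} P.~Pucci and J.~Serrin, \emph{The Maximum Principle}, Birkh\"auser, 2007.
\bibitem{Serrin} J.~Serrin, Local behavior of solutions of quasi-linear equations, \emph{Acta Math.} 111 (1964), 247--302.
\end{thebibliography}
}
\end{document}
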